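\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dbutt}{\textup{\textsc{dbutt}}}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\out}{\mathit{out}}
\newcommand{\plain}{\mathit{plain}}
\newcommand{\place}{\mathit{place}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\T}{\mathcal T}
\newcommand{\idle}{{\square}}
\newcommand{\bang}{{\$}}

\title{Synthesis problems for bottom-up tree transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A uniformization of a relation picks one admissible output for every input in its domain.
For automatic word relations, and for several classes of tree-automatic relations, one can decide whether a deterministic transducer that works from left to right, or from the root to the leaves, computes a uniformization.
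We consider the opposite direction and prove that uniformization by deterministic bottom-up tree transducers is undecidable.
This already holds on monadic trees, that is, for automatic word relations and transducers that read from right to left.
On arbitrary trees the problem is also undecidable for transducers that emit exactly one symbol per step, but it is decidable once a bound is given on the distance between each output node and its origin.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is concerned with the synthesis of deterministic bottom-up tree transducers from specifications given by tree automata.
Bottom-up transducers go back to Thatcher~\cite{Thatcher73}.
Such a transducer starts at the leaves and builds the output for a subtree from the outputs for its children.
In their deterministic versions, bottom-up and top-down transducers are incomparable in expressive power~\cite{Engelfriet75}.

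Synthesis from automata originates in a question of Church~\cite{Church62}, which B\"uchi and Landweber~\cite{BL69} answered for infinite words and transducers that respond to every letter at once.
Their result was extended to transducers that may postpone their output~\cite{HL72,HKT10}.
On finite words, Carayol and L\"oding~\cite{CL14} proved that one can decide whether an automatic relation is uniformized by a subsequential transducer, and that one cannot do so for arbitrary rational relations.
Decidability extends to finite-valued and to deterministic rational relations~\cite{FJLW16}.
It is lost for automatic relations if the transducer has to interleave input and output according to a prescribed regular language~\cite{LW23}.

L\"oding and Winter~\cite{LW17} raised the question for which classes of tree relations and tree transducers the uniformization problem is decidable.
For top-down transducers much is known.
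The problem is decidable for specifications given by deterministic top-down automata~\cite{LW17}, and undecidable for general tree-automatic specifications~\cite{LW16}.
It is decidable for the latter if the transducer has to be path-preserving~\cite{LW16}.
The negative result thus depends on moving output from one branch to another.

Such movements can be measured with origin semantics~\cite{Bojanczyk14,FMRT18}, which records for each output node the input node at which it was produced.
Winter~\cite{Winter21} introduced origin-close top-down transducers, whose origins for the same output node lie within bounded distance of each other.
We use this distance to compare a transducer with a tree-automatic specification.

To our knowledge, the uniformization problem for bottom-up transducers has remained open, even on monadic trees.
We show that it is undecidable, and that no branching is needed for this.
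So the theorem of Carayol and L\"oding fails when the reading direction of the transducer is reversed, and the two decidable top-down cases above have no bottom-up counterpart.
The reason is that a specification aligns input and output at the root, which a bottom-up transducer reads last.
At that moment the transducer can still shift everything that it has produced.
We force it to announce such a shift in advance, and use the shift as a space bound for a Turing machine.

We then ask which restrictions restore decidability.
Forbidding vertical shifts is not enough, because the problem stays undecidable for synchronous transducers.
A given bound on the origin distance is enough, for all tree-automatic specifications.
Whether some such bound exists is again undecidable.

We proceed as follows.
Section~\ref{sec:prelims} fixes notation and recalls the results that we need.
Section~\ref{sec:undec} contains the two undecidability proofs, and Section~\ref{sec:close} gives the decision procedure for origin-close transducers.

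\section{Preliminaries}\label{sec:prelims}

\paragraph{Words and trees.}
The nodes of a tree are addresses, that is, words over the positive integers.
The root is $\varepsilon$, and $ui$ is the $i$th child of $u$.
We write $u\sqsubseteq v$ if $u$ is a prefix of $v$.
If $w$ is the longest common prefix of $u=wy$ and $v=wz$, then $\dist(u,v)=|y|+|z|$.
This is the path distance in the infinite tree of all addresses.

Ranked alphabets are finite and contain a symbol of rank zero.
We denote by $\Sigma_n$ the symbols of rank $n$ in $\Sigma$, and by $T_\Sigma$ the finite trees over $\Sigma$.
Trees in $T_\Sigma(X_n)$ may in addition have variables from $X_n=\{x_1,\dots,x_n\}$ at their leaves.
The label of node $u$ in $t$ is $t(u)$, and the height of $t$ is the maximal length of a node.
A tree is \emph{monadic} if no node has more than one child.

\paragraph{Automatic relations.}
The \emph{convolution} $t\otimes s$ of two trees has the nodes of both.
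It labels $u$ by $(t(u),s(u))$, where a missing label is replaced by a padding symbol.
A relation $R\subseteq T_\Sigma\times T_\Gamma$ is \emph{tree-automatic} if $\{t\otimes s\mid (t,s)\in R\}$ is a regular tree language.
We assume that $R$ is given by a bottom-up automaton for this language.
The domain $\dom(R)$ is then effectively regular.
We call $R$ \emph{total} if $\dom(R)=T_\Sigma$.
\emph{Automatic word relations} are the special case of monadic trees, where the first letter of a word is the root.
For words $x,y$ of equal length, $x\otimes y$ is the word of pairs with \emph{upper track} $x$ and \emph{lower track} $y$.

\paragraph{Bottom-up tree transducers.}
A \emph{deterministic bottom-up tree transducer} (a \dbutt) $\T$ from $\Sigma$ to $\Gamma$ has a finite set $Q$ of states and a set of rules
\[
 f(q_1(x_1),\dots,q_n(x_n))\to q(r),\qquad f\in\Sigma_n,\quad q,q_1,\dots,q_n\in Q,\quad r\in T_\Gamma(X_n),
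\]
with pairwise different left-hand sides.
We refer to $r$ as the \emph{right-hand side}.
Some states are final, and each final state has a \emph{final output} in $T_\Gamma(X_1)$.
The variant without final outputs, in which they all equal $x_1$, is common as well.
All our results hold for both variants.

An \emph{annotation} of $t\in T_\Sigma$ consists of a tree $r_u\in T_\Gamma(X_n)$ for each node $u$ with $n$ children, and of a tree $e\in T_\Gamma(X_1)$.
Let $\out(u)$ be $r_u$ with each $x_i$ replaced by $\out(ui)$.
The \emph{output} of the annotation is $e$ with $x_1$ replaced by $\out(\varepsilon)$.
If $\T$ has a run on $t$ that ends in a final state, then the right-hand sides used and the final output form an annotation of $t$.
Its output is $\T(t)$.
Otherwise $\T(t)$ is undefined.

A \dbutt{} is \emph{linear} if no variable occurs twice in a right-hand side or final output, and \emph{nondeleting} if no variable is missing from one.
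It is \emph{synchronous} if every right-hand side has the form $g(x_{j_1},\dots,x_{j_m})$ with $g\in\Gamma_m$, and every final output is $x_1$.

\paragraph{Origins.}
Fix an annotation of $t$.
The set $P(u)$ of addresses at which $\out(u)$ is placed in the output is given by
\begin{equation}\label{eq:place}
 P(\varepsilon)=\{p\mid e(p)=x_1\},\qquad P(ui)=\{vp\mid v\in P(u),\ r_u(p)=x_i\}.
\end{equation}
Every output node arises in exactly one of the following ways.
It may be a node $p$ with $e(p)\in\Gamma$, and then its \emph{origin} is $\varepsilon$.
Or it is a node $vp$ with $v\in P(u)$ and $r_u(p)\in\Gamma$, and then its origin is $u$.

A tree-automatic specification compares an output node with the input node at the same address.
We therefore call an annotation \emph{$k$-origin-close} if every output node has distance at most $k$ from its origin.
A \dbutt{} $\T$ is $k$-origin-close if this holds for its annotation of every $t$ on which $\T(t)$ is defined.

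\begin{example}
Consider the one-state transducer over a binary symbol $f$, a unary symbol $h$ and a leaf $a$ whose right-hand sides are $f(x_2,x_1)$, $h(x_1)$ and $a$.
It is synchronous, so each output node has the same depth as its origin.
On the input $f(h^n(a),h^n(a))$, however, the output leaves have distance $2n+2$ from their origins.
Hence the transducer is not $k$-origin-close for any $k$.
\end{example}

\paragraph{Decision problems.}
A \dbutt{} $\T$ \emph{uniformizes} $R$ if $\T(t)$ is defined exactly for $t\in\dom(R)$, and $(t,\T(t))\in R$ for all these $t$.
The \emph{uniformization problem} asks, given a tree-automatic relation, whether such a \dbutt{} exists.
The \emph{$k$-origin uniformization problem} asks for one that is $k$-origin-close.
Our proofs rely on two known results.

\begin{theorem}[\cite{TW68,Doner70}]\label{thm:mso}
Let $\psi$ be a formula of weak monadic second-order logic over $\{1,\dots,m\}^*$ with its $m$ successor functions.
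Suppose that the free variables of $\psi$ encode a finite tree, with one set for each label.
Then the trees that satisfy $\psi$ form an effectively regular language.
\end{theorem}

\begin{theorem}[\cite{BFM23}]\label{thm:color}
Given a regular language $V$ and an automatic word relation $E\subseteq V\times V$, it is undecidable whether the graph $(V,E)$ has a proper coloring with two colors whose color classes are regular.
\end{theorem}

\section{Undecidability of uniformization}\label{sec:undec}

A transducer can misalign its output with the input in two ways: vertically along one branch, or horizontally between branches.
We show that each of them alone leads to undecidability.

\paragraph{Monadic trees.}
Until the end of the proof of Theorem~\ref{thm:monadic}, all trees are monadic with a single leaf symbol.
We write them as words \emph{from the leaf to the root} and omit the leaf.
A \dbutt{} then reads its input from left to right.
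Each rule, and also the final output, either appends a word to the output produced so far or replaces that output by a fixed word.
Convolution aligns the \emph{last} letters of two words.
As regular languages are closed under reversal, a relation is tree-automatic if and only if a finite automaton recognizes it when the shorter word of each pair is padded on the left.

Let $M$ be a deterministic Turing machine with tape cells $1,2,\dots$, started on the empty tape in cell~$1$.
Its head moves by at most one cell per step and never leaves the tape.
A halted machine repeats its configuration forever.
Let $\Delta$ consist of the tape symbols and the pairs of a state and a tape symbol.
Put $A=\Delta\cup\{\#,\idle\}$ with two new letters.

A \emph{row} is a word in $\Delta^+\#$ that contains exactly one pair.
It describes a configuration in which all further cells are empty.
A row is \emph{initial} if it describes the initial configuration, and \emph{full} if the pair is directly in front of $\#$.
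We write $\rho\to\rho'$ if $\rho$ and $\rho'$ are rows of the same length and $\rho'$ describes the successor of the configuration described by $\rho$.
Let $L_M$ be the set of all words
\begin{equation}\label{eq:LM}
 (\idle,\idle)^m\;(\idle^{|\rho_0|}\otimes\rho_0)\;(\rho_1'\otimes\rho_1)\cdots(\rho_j'\otimes\rho_j)
\end{equation}
with $m\ge0$ and $j\ge1$ such that $\rho_0$ is initial, $\rho_i'\to\rho_i$ for $1\le i\le j$, and $\rho_j$ is full.
Whether $\rho\to\rho'$ holds can be checked on windows of three adjacent columns.
So $L_M$ is recognized by a deterministic finite automaton of size polynomial in $M$.

The definition of $L_M$ does not relate $\rho_i'$ to $\rho_{i-1}$.
That link appears when one track is a shifted copy of the other.

\begin{lemma}\label{lem:shift}
Let $c\ge3$.
\begin{enumerate}
\item If $\idle^c w\otimes w\idle^c$ has a prefix in $L_M$ for some word $w$, then $M$ reaches cell $c-1$.
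\item If $M$ reaches cell $c-1$, then there is $z\in A^*$ such that, for all $m\geq0$, every word of pairs whose upper track begins with $\idle^{m+c}z$ and whose lower track begins with $\idle^m z$ has a prefix in $L_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, write the prefix as in~\eqref{eq:LM}.
The first letter other than $\idle$ is in column $m+1$ on the lower track.
Since $j\geq1$, it is in column $m+|\rho_0|+1$ on the upper track.
The upper track is the lower track delayed by $c$ columns, so $|\rho_0|=c$.

Assume that $|\rho_{i-1}|=c$ for some $1\le i\le j$.
Then the upper track has a copy of $\rho_{i-1}$ that starts in the column where $\rho_i'$ starts.
Both rows end at the next $\#$ on this track.
Hence $\rho_i'=\rho_{i-1}$, and $|\rho_i|=c$.
By induction, $\rho_0\to\rho_1\to\dots\to\rho_j$ are rows with $c-1$ cells each.
As $\rho_0$ is initial and $\rho_j$ is full, $M$ reaches cell $c-1$.

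For the second claim, let $j$ be the first time at which the head is in cell $c-1$.
Since $c\ge3$, we have $j\ge1$.
Let $\rho_0,\dots,\rho_j$ be the rows of length $c$ that describe the computation up to this time, and put $z=\rho_0\cdots\rho_j$.
The first $m+(j+1)c$ columns then have the form~\eqref{eq:LM} with $\rho_i'=\rho_{i-1}$.
\end{proof}

We now define the specification $R_M$.
The input letters are those of $A$ and a new letter $\bang$.
The output letters are the input letters and a \emph{marked} copy of each of them.
Let $\plain(v)$ be the word $v$ with all marks removed.
A pair $(u,v)$ is in $R_M$ if one of the following holds.
\begin{description}
\item[(R1)] $u\in A^*$ and $\plain(v)=u$.
\item[(R2)] $u\in A^*\bang$, the number $c=|v|-|u|$ is at least $3$, the $c$th letter of $v$ is its first marked letter, and $\idle^c u\otimes\plain(v)$ has no prefix in $L_M$.
\item[(R3)] $u\notin A^*\cup A^*\bang$.
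\end{description}
In (R2), the first $c$ columns of the convolution are exactly those in which the input is padded.
An automaton can thus locate the $c$th letter of $v$ and treat the padding as $\idle$.
Hence $R_M$ is tree-automatic, and an automaton for it can be built in polynomial time.
The relation is total: in (R2) one can take $\idle^{|u|+3}$ with its third letter marked.

Letting the last input letter choose between two requirements is a device also used in the undecidability proof of~\cite{CL14}.
Here, (R1) makes the transducer copy its input, and (R2) makes it shift this copy.
The mark prevents it from adapting the shift to the input.

\begin{lemma}\label{lem:complete}
Let $c\ge3$.
If $M$ never reaches cell $c-1$, then $R_M$ is uniformized by a $c$-origin-close, linear and nondeleting \dbutt{} without final outputs.
\end{lemma}

\begin{proof}
The transducer copies its input letter by letter.
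At the first occurrence of $\bang$ it emits $\bang\idle^c$ in place of $\bang$.
It counts its output letters up to $c$ and marks the $c$th one.
All states are final.

Inputs in $A^*$ are handled according to (R1).
For $u\in A^*\bang$, the output $v$ satisfies $\plain(v)=u\idle^c$ and has its only mark at position $c$.
So (R2) holds by Lemma~\ref{lem:shift}(1).
All other inputs fall under (R3).

If the input has no $\bang$, every output node has the same depth as its origin.
Otherwise this is true for the nodes produced after the first $\bang$.
The nodes produced at that $\bang$ are between $0$ and $c$ levels deeper than their origin, and those produced before it are exactly $c$ levels deeper.
\end{proof}

\begin{lemma}\label{lem:sound}
If a \dbutt{} $\T$ uniformizes $R_M$, then there is $c\ge3$ such that $M$ never reaches cell $c-1$.
If $\T$ is $k$-origin-close, then one can take $c\le k$.
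\end{lemma}

\begin{proof}
Let $K\ge1$ bound the length of the words in the rules and final outputs of $\T$.
Since $R_M$ is total, $\T$ has a run on every word $u$.
Let $\out(u)$ be the word that it holds after reading $u$, before the final output is applied.

\emph{Step 1: $\T$ copies with bounded lag.}
Let $u\in A^*$ with $|u|>K$.
By (R1), $\T(u)$ has length $|u|$, so the final output does not discard $\out(u)$.
Therefore
\begin{equation}\label{eq:copy}
 \plain(\out(u))\sqsubseteq u\qquad\text{and}\qquad |\out(u)|\ge|u|-K .
\end{equation}
If $|u|\ge2K$ and $a\in A$, then~\eqref{eq:copy} for $ua$ gives $|\out(ua)|>K$.
So the rule applied at $a$ does not discard its argument, and
\begin{equation}\label{eq:mono}
 \out(u)\sqsubseteq\out(ua).
\end{equation}

\emph{Step 2: the shift is fixed early.}
Let $u\in A^*$ with $|u|\ge3K$, and put $c(u)=|\T(u\bang)|-|u\bang|$.
By (R2), $c(u)\ge3$, and so $|\T(u\bang)|>2K$.
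Hence neither the rule applied at $\bang$ nor the final output discards its argument, that is,
\begin{equation}\label{eq:last}
 \T(u\bang)=\out(u)\,\gamma\qquad\text{with }|\gamma|\le2K .
\end{equation}
From~\eqref{eq:copy} and~\eqref{eq:last} we get $c(u)<2K\le|\out(u)|$.
By (R2), the first marked letter of $\T(u\bang)$ is at position $c(u)$, and thus lies inside $\out(u)$.
So $c(u)$ is the position of the first mark in $\out(u)$.
Put $c=c(\idle^{3K})$.
By~\eqref{eq:mono}, we have $c(u)=c$ for all $u\in\idle^{3K}A^*$.

\emph{Step 3: the shift bounds the space.}
Suppose that $M$ reaches cell $c-1$.
Take $z$ from Lemma~\ref{lem:shift}(2), and let $u=\idle^{3K}z\,\idle^K$ and $v=\T(u\bang)$.
By~\eqref{eq:copy} and~\eqref{eq:last}, $\plain(v)$ begins with $\idle^{3K}z$.
By Step~2, $|v|-|u\bang|=c$.
The word $\idle^cu\bang$ begins with $\idle^{3K+c}z$.
Hence $\idle^cu\bang\otimes\plain(v)$ has a prefix in $L_M$, which contradicts (R2).

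Finally, on the input $\idle^{3K}\bang$ the output leaf is $c$ levels deeper than the input leaf.
Its distance from its origin is therefore at least $c$.
If $\T$ is $k$-origin-close, this gives $c\le k$.
\end{proof}

\begin{theorem}\label{thm:monadic}
Uniformization by \dbutt{}s is undecidable for total tree-automatic relations on monadic trees.
It remains undecidable if the transducer is required to be linear and nondeleting, or to be $k$-origin-close for some $k$, or both.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, in each of these variants $R_M$ has a uniformizer if and only if $M$ visits only finitely many cells.
Given a Turing machine $N$, let $M$ simulate $N$ on the empty tape and visit a fresh cell after every simulated step.
Then $M$ visits finitely many cells if and only if $N$ halts.
\end{proof}

On monadic trees, linear nondeleting \dbutt{}s are exactly the subsequential word transducers that read and write from right to left.
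So it is undecidable whether an automatic word relation is uniformized by such a transducer.
Moreover, every tree-automatic relation on monadic trees is recognized by a deterministic top-down automaton.
The relations $R_M$ thus belong to the class for which top-down synthesis is decidable~\cite{LW17}.

\paragraph{Synchronous transducers.}
A synchronous transducer cannot shift its output vertically.
It can still exchange two branches, and this lets the specification compare them.

\begin{theorem}\label{thm:sync}
Uniformization by synchronous \dbutt{}s is undecidable for total tree-automatic relations.
\end{theorem}

\begin{proof}
We reduce from the problem in Theorem~\ref{thm:color}.
Let $(V,E)$ be an instance over a nonempty alphabet $B$.
Adding isolated vertices does not change the answer, so we assume $V=B^*$.

The input alphabet has leaves $e_1,e_2$, unary symbols $B\cup\{{*},g\}$, and a binary symbol $f$.
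The output alphabet has unary symbols $0$ and $1$ in place of $*$.
For $w\in B^*$ and $d\in\{1,2\}$, let $[w]_d$ be the monadic tree that spells $w$ from the root downwards and ends in $e_d$.
The relation $S$ consists of the following pairs, where $i,j$ range over $\{0,1\}$.
\begin{description}
\item[(S1)] $\bigl(g({*}([w]_d)),\ g(i([w]_d))\bigr)$ for all $w$, $d$ and $i$.
\item[(S2)] $\bigl(f({*}([u]_1),{*}([v]_2)),\ f(i([v']_2),j([u']_1))\bigr)$ for all $u,v,u',v'\in B^*$ and $i,j$ such that $u=v'$ implies $i=j$, and $(u,v')\in E$ implies $i\ne j$.
\item[(S3)] All pairs whose first component has neither of these two forms.
\end{description}
In (S2), the words $u$ and $v'$ lie on the same branch of the convolution.
Hence $S$ is tree-automatic.
It is total, since in (S2) one can choose $v'\ne u$ and $i\neq j$.

Let $\chi\colon B^*\to\{0,1\}$ be a proper coloring with regular color classes.
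A synchronous \dbutt{} can copy $[w]_d$ while it runs a deterministic automaton for the reversal of $\chi^{-1}(1)$.
It then replaces $*$ by $\chi(w)$, copies $g$, and uses the right-hand side $f(x_2,x_1)$ at $f$.
Completed by arbitrary synchronous rules, with all states final, it uniformizes $S$.

Conversely, let a synchronous \dbutt{} $\T$ uniformize $S$.
On an input as in (S1), the right-hand side used at the root must be $g(x_1)$.
So the output that $\T$ builds for the subtree ${*}([w]_d)$ is $i([w]_d)$ for some $i=\chi_d(w)$.
This value is determined by the state that $\T$ reaches on $[w]_d$.
Hence the color classes of $\chi_1$ and $\chi_2$ are regular.

On an input as in (S2), the right-hand side used at the root has the form $f(x_a,x_b)$, and the leaves $e_1,e_2$ force $(a,b)=(2,1)$.
Thus $v'=v$, $i=\chi_2(v)$ and $j=\chi_1(u)$.
Taking $u=v$ shows that $\chi_1=\chi_2$.
Taking $(u,v)\in E$ shows that this coloring is proper.
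\end{proof}

\section{Synthesis of origin-close transducers}\label{sec:close}

We now bound both kinds of misalignment at once.
Fix $k\ge0$ and a tree-automatic relation $R\subseteq T_\Sigma\times T_\Gamma$.
We first show that the correct $k$-origin-close annotations form regular languages (Lemma~\ref{lem:regular}).
It then remains to decide whether such annotations can be chosen deterministically from the leaves upwards.

\paragraph{Origin-close annotations form regular tree languages.}
A transducer may copy, delete, or produce nothing for several steps.
The next lemma shows that, even so, every intermediate result that is used ends up near the node at which it was built.

\begin{lemma}\label{lem:local}
In a $k$-origin-close annotation, $e$ has height at most $k+1$.
If $v\in P(u)$, then $\dist(u,v)\le k+1$ and $r_u$ has height at most $2k+2$.
\end{lemma}

\begin{proof}
A node $p$ with $e(p)\in\Gamma$ has origin $\varepsilon$, so $|p|\le k$.
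A variable sits at the root or at a child of such a node.
This proves the first claim.

Let $v\in P(u)$.
The output has a copy of $\out(u)$ at $v$, so the origin $u'$ of $v$ satisfies $u\sqsubseteq u'$.
If $v=\varepsilon$, put $u''=\varepsilon$.
Otherwise let $u''$ be the origin of the parent of $v$.
By~\eqref{eq:place}, this parent is produced by $e$ or at a proper ancestor of $u$.
In both cases $u''\sqsubseteq u\sqsubseteq u'$, and both $u'$ and $u''$ have distance at most $k+1$ from $v$.
A ball in a tree contains the path between any two of its nodes.
Hence $\dist(u,v)\le k+1$.

If $r_u(p)\in\Gamma$, then $vp$ has origin $u$, and so
\[
 |p|=\dist(v,vp)\le\dist(v,u)+\dist(u,vp)\le2k+1 .
\]
As before, variables add at most one to the height.
\end{proof}

Let $\Omega_n$ be the finite set of trees in $T_\Gamma(X_n)$ of height at most $2k+2$.
Let $\Sigma'$ be the ranked alphabet with $\Sigma'_n=\Sigma_n\times\Omega_n$.
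A tree over $\Sigma'$ together with some $e\in\Omega_1$ describes an annotation of a tree $t\in T_\Sigma$.
For $e\in\Omega_1$, let $G_e$ be the set of trees over $\Sigma'$ for which this annotation is $k$-origin-close and has an output $s$ with $(t,s)\in R$.

\begin{lemma}\label{lem:regular}
Each language $G_e$ is effectively regular.
\end{lemma}

\begin{proof}
Let $m\geq1$ bound the ranks in $\Sigma$ and $\Gamma$.
We define $G_e$ in weak monadic second-order logic over $\{1,\dots,m\}^*$ and apply Theorem~\ref{thm:mso}.

The binary relation $v\in P(u)$ cannot be quantified directly, but by Lemma~\ref{lem:local} it can be encoded by finitely many sets.
Let $D$ be the set of pairs $(y,z)$ of words over $\{1,\dots,m\}$ with $|y|+|z|\le k+1$.
Using a set variable $Z_{y,z}$ for each such pair, put
\[
 \place(u,v)\ :=\ \bigvee_{(y,z)\in D}\bigl(u\in Z_{y,z}\wedge\exists w\,(u=wy\wedge v=wz)\bigr).
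\]
Our formula states that there are sets $Z_{y,z}$ of nodes of $t$, and finite sets $S_g$ for $g\in\Gamma$, with the following properties.
\begin{enumerate}
\item The sets $\{v\mid\place(u,v)\}$, for the nodes $u$ of $t$, satisfy the equations~\eqref{eq:place}.
\item An address $w$ is in $S_g$ if and only if $e(w)=g$, or $w=vp$ for some $u,v,p$ with $\place(u,v)$ and $r_u(p)=g$.
\item If $e(p)\in\Gamma$, then $|p|\le k$. If $\place(u,v)$ and $r_u(p)\in\Gamma$, then $\dist(u,vp)\le k$.
\item The automaton for $R$ accepts the convolution of $t$ with the tree encoded by the sets $S_g$.
\end{enumerate}
The tree $r_u$ is part of the label of $u$, and $p$ ranges over finitely many addresses.
So the first three conditions are first-order in the set variables.
The fourth is expressed by quantifying over a run.

The equations~\eqref{eq:place} have only one solution.
If the formula holds, then $\place(u,v)$ is therefore equivalent to $v\in P(u)$, and the sets $S_g$ encode the output.
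The last two conditions now say that the given tree is in $G_e$.

Conversely, take a tree in $G_e$.
Let $Z_{y,z}$ consist of the nodes $wy$ of $t$ with $wz\in P(wy)$.
By Lemma~\ref{lem:local}, $\place(u,v)$ is again equivalent to $v\in P(u)$.
With the sets $S_g$ encoding the output, all four conditions hold.
\end{proof}

\paragraph{Solving the uniformization problem.}
Let $G$ be the regular language of trees over $\Sigma'$ whose first component is in $\dom(R)$.
Take the product of complete deterministic bottom-up automata for $G$ and for the finitely many languages $G_e$.
This yields an automaton $\mathcal A$ with a transition function $\delta$ and sets of states $F$ and $F_e$ that recognize $G$ and $G_e$, respectively.
Call a set $C$ of states of $\mathcal A$ \emph{safe} if
\begin{enumerate}
\item[(a)] for all $n\geq0$, $f\in\Sigma_n$ and $q_1,\dots,q_n\in C$ there is $r\in\Omega_n$ with $\delta((f,r),q_1,\dots,q_n)\in C$, and
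\item[(b)] every state in $C\cap F$ belongs to $F_e$ for some $e\in\Omega_1$.
\end{enumerate}

\begin{proposition}\label{prop:safe}
The relation $R$ is uniformized by a $k$-origin-close \dbutt{} if and only if $\mathcal A$ has a safe set.
\end{proposition}

\begin{proof}
Let $C$ be safe.
We build a \dbutt{} $\T$ with state set $C$.
For each $f,q_1,\dots,q_n$, choose $r$ as in~(a) and add the rule with right-hand side $r$ and target state $\delta((f,r),q_1,\dots,q_n)$.
The final states are those in $C\cap F$, and each of them gets a final output $e$ as in~(b).
On every input $t$, the state that $\T$ reaches is the state that $\mathcal A$ reaches on $t$ labeled with the right-hand sides used.
So $\T(t)$ is defined exactly for $t\in\dom(R)$.
In that case the labeled tree is in $G_e$ for the final output $e$ that is applied.
Hence $\T$ is $k$-origin-close and uniformizes $R$.

Conversely, let $\T$ be a $k$-origin-close \dbutt{} that uniformizes $R$.
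Add a non-final sink state, so that $\T$ has a run on every tree.
Replace each right-hand side of height greater than $2k+2$ by a fixed leaf symbol of $\Gamma$.
By Lemma~\ref{lem:local}, on an input in $\dom(R)$ the modified rules are used only at nodes $u$ with $P(u)=\emptyset$.
By~\eqref{eq:place}, the modification changes neither the sets $P(u)$ nor the output and its origins.
By the same lemma, every final output that is applied lies in $\Omega_1$.

For $t\in T_\Sigma$, let $\hat t\in T_{\Sigma'}$ be $t$ labeled with the right-hand sides that $\T$ uses.
Let $C$ be the set of states that $\mathcal A$ reaches on the trees $\hat t$.
Since $\T$ is deterministic and bottom-up, for $t=f(t_1,\dots,t_n)$ we have $\hat t=(f,r)(\hat t_1,\dots,\hat t_n)$ with some $r\in\Omega_n$.
This gives~(a).
If $\mathcal A$ reaches $F$ on $\hat t$, then $t\in\dom(R)$, and so $\hat t\in G_e$ for the final output $e$ that $\T$ applies.
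This gives~(b).
\end{proof}

For transducers without final outputs, the same proof applies with $e=x_1$ in~(b).
Together with the reduction from Section~\ref{sec:undec}, this determines what a bound on the origin distance achieves.

\begin{theorem}\label{thm:main}
Given a tree-automatic relation $R$ and $k\ge0$, it is decidable whether $R$ is uniformized by a $k$-origin-close \dbutt{}, and if so, one can be constructed.
For $k$ in binary, the problem is \textup{\textsc{ExpSpace}}-hard already on monadic trees.
Whether a suitable $k$ exists for a given $R$ is complete for the recursively enumerable problems.
\end{theorem}

\begin{proof}
The automaton $\mathcal A$ is computable by Lemma~\ref{lem:regular}, and we can test each set of its states for safety.
So the first claim follows from Proposition~\ref{prop:safe} and its proof.

By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, for $k\ge3$ the relation $R_M$ has a $k$-origin-close uniformizer if and only if $M$ never reaches cell $k-1$.
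Consider a language that is decided within $2^{p(n)}$ cells for a polynomial $p$, and an input $x$.
Let $M$ write $x$ on its tape and run the decision procedure.
It halts if $x$ is accepted and moves to the right forever if $x$ is rejected.
With $k=2^{p(|x|)}+2$, this is a polynomial-time reduction.

Trying $k=0,1,2,\dots$ in turn shows that the existence of a suitable $k$ is recursively enumerable.
The proof of Theorem~\ref{thm:monadic} reduces the halting problem to it.
\end{proof}

\section{Conclusion}

Uniformization of tree-automatic relations by deterministic bottom-up transducers is undecidable.
Vertical shifts on a single branch suffice for this, and so do exchanges of branches without any vertical shift.
A given bound on the origin distance makes the problem decidable, but by Theorem~\ref{thm:main} no sufficient bound can be computed from the specification.
We have not determined the exact complexity for a given bound.
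We also leave open whether the existence of a bound is decidable for relations in which input and output always have the same set of nodes.

\end{document}
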